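\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\db}{\bar\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Norm of the Bargmann Projection]{The Norm of the Bargmann Projection by the Second Derivative Test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\alpha>0$, let $\gamma_\alpha$ be the probability measure on $\C^n$ with density proportional to $e^{-\alpha|z|^2}$, and let $P_\alpha$ be the orthogonal projection of $L^2(\gamma_\alpha)$ onto its entire functions. Gryc and Kemp proved that $P_\alpha$ has norm $(2p^{-1/p}p'^{-1/p'})^n$ on $L^p(\gamma_{\alpha p/2})$, using Lieb's theorem on Gaussian kernels and a long optimization in six variables. We give a short, self-contained proof for all $n$ and all $1\le p<\infty$. After a change of variables, we maximize the ratio of norms over polynomials of bounded degree. One first derivative and one second derivative at the maximizer give the sharp bound.
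\end{abstract}

\maketitle

\section{Introduction and Background}

The Segal--Bargmann space, or Fock space, is the space $L^2_{hol}(\gamma_\alpha)$ of entire functions on $\C^n$ that are square integrable for the Gaussian measure
\[ \gamma_\alpha(dz)=\left(\frac{\alpha}{\pi}\right)^n e^{-\alpha|z|^2}\,\lambda(dz). \]
Here $\alpha>0$ and $\lambda$ is Lebesgue measure. With $\langle z,w\rangle=\sum_j z_j\bar w_j$, the orthogonal projection of $L^2(\gamma_\alpha)$ onto this space is the \emph{Bargmann projection}
\begin{equation}\label{eq P}
P_\alpha f(z)=\int_{\C^n}e^{\alpha\langle z,w\rangle}f(w)\,\gamma_\alpha(dw).
\end{equation}
Janson, Peetre, and Rochberg \cite{JPR} showed that this integral operator has norm at most $2^n$ on $L^p(\gamma_{\alpha p/2})$; see also \cite{DZ}. Gryc and Kemp found the exact norm, and the purpose of this paper is to give a simpler proof of their theorem.

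\begin{theorem}[{\cite[Theorem 1.1]{GK}}]\label{thm main}
Let $n\ge1$, $\alpha>0$, $1\le p<\infty$, and $\frac1p+\frac1{p'}=1$. Then
\[ \|P_\alpha\colon L^p(\C^n,\gamma_{\alpha p/2})\to L^p_{hol}(\C^n,\gamma_{\alpha p/2})\|=C_p^n,
\qquad C_p=\frac{2}{p^{1/p}\,p'^{1/p'}}, \]
where $C_1=2$.
\end{theorem}

Write $\|\cdot\|_{p,\alpha}$ for the norm of $L^p(\gamma_{\alpha p/2})$, and $(f,g)_\alpha=\int f\bar g\,d\gamma_\alpha$. Theorem \ref{thm main} has the following consequence for duality.

\begin{theorem}[{\cite[Theorem 1.2]{GK}}]\label{thm dual}
For $1<p<\infty$, the map $h\mapsto(\,\cdot\,,h)_\alpha$ is a bijection from $L^{p'}_{hol}(\gamma_{\alpha p'/2})$ onto $(L^p_{hol}(\gamma_{\alpha p/2}))^*$, and
\[ \|h\|_{p',\alpha}\le\|(\,\cdot\,,h)_\alpha\|_{(L^p_{hol}(\gamma_{\alpha p/2}))^*}\le C_p^n\|h\|_{p',\alpha}. \]
\end{theorem}

The proof of Theorem \ref{thm main} in \cite{GK} first reduces to $n=1$ by tensorization, and then to complex Gaussian test functions by a deep theorem of Lieb \cite{Lieb}. What remains is a function of six real variables on a non-compact domain, whose critical points and boundary behavior must all be analyzed.

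Our proof needs none of these steps. Let $\gamma=\gamma_1$, let $\|\cdot\|_p$ be the norm of $L^p(\gamma)$, and set
\begin{equation}\label{eq T}
T_rg(z)=\int_{\C^n}e^{r\langle z,w\rangle}g(w)\,\gamma(dw),\qquad r_p=\frac{2}{\sqrt{pp'}}\le1.
\end{equation}
For $p>1$, a change of variables turns Theorem \ref{thm main} into the following statement.

\begin{theorem}\label{thm T}
If $1<p<\infty$, then $\|T_{r_p}g\|_p\le\|g\|_p$ for all $g\in L^p(\gamma)$.
\end{theorem}

To prove it, we take $p\ge2$ and $r<r_p$, and maximize $\|T_rf\|_p/\|f\|_p$ over the polynomials of degree at most $N$. This space is finite-dimensional, so the existence and smoothness of a maximizer $f$ are automatic. It also contains the two directions in which we vary $f$, namely $\partial_jf$ and $L_jf$, where $L_j$ is the Ornstein--Uhlenbeck operator in the $j$th variable. The first derivative test along $L_jf$ and the second derivative test along $\partial_jf$ are incompatible unless $\partial_jf=0$. Hence $T_rf$ is constant, and the maximum is $1$.

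\begin{remark}
The closest earlier work, apart from \cite{GK}, concerns complex hypercontractivity. Recasting a sharp inequality as a contraction for Gaussian measure is Beckner's device \cite{Beckner}. Janson \cite{Janson} proved the Weissler--Epperson theorem on the complex Mehler transform, and related results, by It\^o calculus; see \cite{IV,IK} for the heat-flow form of his argument, which is due to Hu. Theorem \ref{thm T} belongs to this family, and the pointwise inequality in Lemma \ref{lem energy} is the corresponding ``local condition.'' We have not been able to check whether Theorem \ref{thm T} is itself among the related results of \cite{Janson}, and we claim no novelty for its statement. Our contribution is the passage from the local condition to the norm bound. The flow method builds an interpolating family in twice as many variables and proves a monotonicity formula for it. Here that construction is replaced by Proposition \ref{prop max}.
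\end{remark}

\begin{remark}
The variational ideas have precedents in other problems. Rothaus \cite{Rothaus} obtained logarithmic Sobolev inequalities by studying extremizers, and Frank and Lieb \cite{FL} identified the Hardy--Littlewood--Sobolev optimizers from the second variation. Testing the stability of a solution against its own derivatives is familiar from reaction-diffusion equations \cite{CH}.
\end{remark}

Section \ref{sec integrals} lists the facts about Gaussian integrals that we use. Section \ref{sec rescale} makes the change of variables, and Section \ref{sec bounds} gives the lower bound and the case $p=1$. Section \ref{sec dual} deduces Theorem \ref{thm dual} from Theorem \ref{thm main} and is not used afterwards. Section \ref{sec norm} proves Theorem \ref{thm T}.

\subsection{Gaussian Integrals}\label{sec integrals}

We use the symbol $\gamma_\beta$ for both the measure and its density, and write $\partial_j=\partial/\partial w_j$ and $\db_j=\partial/\partial\bar w_j$. If $F$ is $C^1$, and $F$ and its gradient grow at most exponentially, then integration by parts gives
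\begin{equation}\label{eq parts}
\int\bar w_jF\,d\gamma=\int\partial_jF\,d\gamma,\qquad \int w_jF\,d\gamma=\int\db_jF\,d\gamma.
\end{equation}
By rotation invariance and the mean value property,
\begin{equation}\label{eq mean}
\int h\,d\gamma_\beta=h(0)\qquad\text{for entire }h\in L^1(\gamma_\beta).
\end{equation}

A \emph{polynomial} will mean a complex polynomial in $w$ and $\bar w$. Polynomials are dense in $L^p(\gamma)$ for $1<p<\infty$. Indeed, if $u\in L^{p'}(\gamma)$ annihilates them, then the Fourier transform of $u\gamma$ extends to an entire function whose Taylor coefficients all vanish, so $u=0$.

If $1\le p<\infty$ and $f\in L^p(\gamma_{\alpha p/2})$, then $fe^{-\alpha|w|^2/2}\in L^p(\lambda)$, so H\"older's inequality gives $e^{c|w|}f\in L^1(\gamma_\alpha)$ for every $c$. Thus the integral \eqref{eq P} converges absolutely and defines an entire function. Likewise, for $1<p<\infty$ and $g\in L^p(\gamma)$, the function $T_rg$ is entire, and each value $T_rg(z)$ depends continuously on $g\in L^p(\gamma)$.

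\subsection{The Standard Gaussian Setting and the Operator $T_r$}\label{sec rescale}

The constant $C_p$ comes from the following identity between densities, which is immediate from the definitions:
\begin{equation}\label{eq densities}
\gamma_\alpha=C_p^n\,\gamma_{\alpha p/2}^{1/p}\,\gamma_{\alpha p'/2}^{1/p'},\qquad 1<p<\infty.
\end{equation}

\begin{proposition}\label{prop rescale}
For $1<p<\infty$, the norm of $P_\alpha$ on $L^p(\gamma_{\alpha p/2})$ is $C_p^n$ times the norm of $T_{r_p}$ on $L^p(\gamma)$.
\end{proposition}

\begin{proof}
Put $\beta=\alpha p'/2$ and $\delta=\alpha p/2$, so that $r_p=\alpha/\sqrt{\beta\delta}$. Let $f$ and $g$ be related by
\[ f(w)\,\gamma_\alpha(w)=g(\sqrt\beta\,w)\,\gamma_\beta(w). \]
By Equation \eqref{eq densities}, this says $C_p^nf(w)\gamma_\delta(w)^{1/p}=g(\sqrt\beta\,w)\gamma_\beta(w)^{1/p}$. Hence $f\leftrightarrow g$ is a bijection between $L^p(\gamma_\delta)$ and $L^p(\gamma)$, with $\|g\|_p=C_p^n\|f\|_{p,\alpha}$. Moreover,
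\[ P_\alpha f(z)=\int e^{\alpha\langle z,w\rangle}g(\sqrt\beta\,w)\,\gamma_\beta(dw)=(T_{r_p}g)(\sqrt\delta\,z), \]
so $\|P_\alpha f\|_{p,\alpha}=\|T_{r_p}g\|_p$.
\end{proof}

\subsection{The Lower Bound and the Case $p=1$}\label{sec bounds}

The test functions in the next proof are those of \cite{GK}.

\begin{proposition}\label{prop bounds}
For $1\le p<\infty$, the norm of $P_\alpha$ on $L^p(\gamma_{\alpha p/2})$ is at least $C_p^n$. For $p=1$ it equals $2^n$.
\end{proposition}

\begin{proof}
The kernels in \eqref{eq P} and \eqref{eq T} are antiholomorphic in $w$. The complex conjugate of Equation \eqref{eq mean} therefore gives $T_r1=1$ and $P_\alpha(\gamma_\beta/\gamma_\alpha)=1$. For $p>1$, the lower bound follows from the first identity and Proposition \ref{prop rescale}. For $p=1$ it follows from the second, because
\[ \|\gamma_\beta/\gamma_\alpha\|_{1,\alpha}=\left(\frac{\beta}{2\beta-\alpha}\right)^n\longrightarrow2^{-n}\qquad\text{as }\beta\to\infty. \]
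Finally, completing the square gives $\int|e^{\alpha\langle z,w\rangle}|\,\gamma_{\alpha/2}(dz)=e^{\alpha|w|^2/2}$, and so
\[ \|P_\alpha f\|_{1,\alpha}\le\int|f(w)|\,e^{\alpha|w|^2/2}\,\gamma_\alpha(dw)=2^n\|f\|_{1,\alpha}. \qedhere \]
\end{proof}

\subsection{The Dual Space}\label{sec dual}

For completeness we derive Theorem \ref{thm dual} from Theorem \ref{thm main}, using the Hahn--Banach theorem as in \cite{GK2}.

\begin{proof}[Proof of Theorem \ref{thm dual}]
For $f\in L^p_{hol}(\gamma_{\alpha p/2})$, the substitution $w=z+u$ and Equation \eqref{eq mean} give
\[ P_\alpha f(z)=\int e^{-\alpha\langle u,z\rangle}f(z+u)\,\gamma_\alpha(du)=f(z), \]
and the same holds with $p'$ in place of $p$. Also, $(P_\alpha f,g)_\alpha=(f,P_\alpha g)_\alpha$ for all $f\in L^p(\gamma_{\alpha p/2})$ and $g\in L^{p'}(\gamma_{\alpha p'/2})$. This is Fubini's theorem, which applies by Young's convolution inequality and the identity $|e^{\alpha\langle z,w\rangle}|e^{-\alpha(|z|^2+|w|^2)/2}=e^{-\alpha|z-w|^2/2}$.

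By Equation \eqref{eq densities} and the duality of $L^p(\lambda)$ with $L^{p'}(\lambda)$, the bounded functionals on $L^p(\gamma_{\alpha p/2})$ are the maps $(\,\cdot\,,g)_\alpha$ with $g\in L^{p'}(\gamma_{\alpha p'/2})$, and such a map has norm $C_p^n\|g\|_{p',\alpha}$. This gives the second inequality of the theorem.

Now let $\Lambda\in(L^p_{hol}(\gamma_{\alpha p/2}))^*$. A Hahn--Banach extension of $\Lambda$ has the form $(\,\cdot\,,g)_\alpha$ with $C_p^n\|g\|_{p',\alpha}=\|\Lambda\|$. Put $h=P_\alpha g$. Then $\Lambda(f)=(P_\alpha f,g)_\alpha=(f,h)_\alpha$. Since $C_{p'}=C_p$, Theorem \ref{thm main} gives $\|h\|_{p',\alpha}\le\|\Lambda\|$. Lastly, any $h\in L^{p'}_{hol}(\gamma_{\alpha p'/2})$ representing $\Lambda$ satisfies $\overline{h(z)}=\overline{P_\alpha h(z)}=\Lambda(e^{\alpha\langle\cdot,z\rangle})$, so $h$ is unique.
\end{proof}

\section{The Norm of $P_\alpha$}\label{sec norm}

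By Propositions \ref{prop rescale} and \ref{prop bounds}, only Theorem \ref{thm T} remains to be proved.

\subsection{The Ornstein--Uhlenbeck Operator}

For $1\le j\le n$ and a polynomial $f$, let
\[ L_jf=(w_j-\db_j)\,\partial_jf+(\bar w_j-\partial_j)\,\db_jf. \]
This operator does not raise the degree, and $L_jh=w_j\partial_jh$ when $h$ is holomorphic. Applying Equation \eqref{eq parts} to $\phi\,\partial_jf$ and $\phi\,\db_jf$ gives
\begin{equation}\label{eq form}
\int\phi\,L_jf\,d\gamma=\int\big(\db_j\phi\;\partial_jf+\partial_j\phi\;\db_jf\big)\,d\gamma
\end{equation}
whenever $\phi$ is $C^1$ and grows, together with its gradient, at most exponentially. We use this formula for two choices of $\phi$.

\begin{lemma}\label{lem commute}
If $f$ is a polynomial and $r>0$, then $T_rf$ is a holomorphic polynomial, and
\[ \partial_jT_rf=r\,T_r\partial_jf,\qquad T_rL_jf=L_jT_rf. \]
\end{lemma}

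\begin{proof}
Fix $z$ and let $\phi(w)=e^{r\langle z,w\rangle}$, so that $\partial_j\phi=0$ and $\db_j\phi=rz_j\phi$. Differentiating under the integral and using Equation \eqref{eq parts}, we get
\[ (\partial_jT_rf)(z)=r\int\bar w_j\,\phi f\,d\gamma=r\int\phi\,\partial_jf\,d\gamma=r\,(T_r\partial_jf)(z). \]
By iteration, all derivatives of the entire function $T_rf$ of order greater than $\deg f$ vanish, so it is a polynomial. Equation \eqref{eq form} now gives
\[ (T_rL_jf)(z)=rz_j\,(T_r\partial_jf)(z)=z_j\,(\partial_jT_rf)(z)=(L_jT_rf)(z). \qedhere \]
\end{proof}

For $p\ge2$ and a polynomial $f$, define
\[ E_j(f)=\Re\int|f|^{p-2}\bar f\,L_jf\,d\gamma,\qquad I_j(f)=\frac p2\int|f|^{p-2}|\partial_jf|^2\,d\gamma, \]
where $|f|^{p-2}=1$ if $p=2$.

\begin{lemma}\label{lem energy}
Let $2\le p<\infty$. Every polynomial $f$ satisfies $E_j(f)\ge r_p^2\,I_j(f)$. If $f$ is holomorphic, then $E_j(f)=I_j(f)$.
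\end{lemma}

\begin{proof}
Put $k=1-2/p$, so that $1-k^2=r_p^2$. The function $J(u)=|u|^{p-2}\bar u$ is $C^1$ on $\C$, with
\[ J_{\bar u}=\frac p2|u|^{p-2},\qquad |J_u|=k\,\frac p2|u|^{p-2}. \]
Let $\phi=J(f)$, $a=\partial_jf$, and $b=\db_jf$. By the chain rule,
\[ \db_j\phi=J_u(f)\,b+J_{\bar u}(f)\,\bar a,\qquad \partial_j\phi=J_u(f)\,a+J_{\bar u}(f)\,\bar b. \]
So Equation \eqref{eq form} gives
\[ E_j(f)=\int\Big(\frac p2|f|^{p-2}\big(|a|^2+|b|^2\big)+2\,\Re\big(J_u(f)\,ab\big)\Big)\,d\gamma. \]
If $f$ is holomorphic, then $b=0$ and this is $I_j(f)$. In general, the integrand is at least $\frac p2|f|^{p-2}$ times
\[ |a|^2+|b|^2-2k|a||b|=(1-k^2)|a|^2+\big(|b|-k|a|\big)^2\ge r_p^2|a|^2. \qedhere \]
\end{proof}

\subsection{The Optimization Problem on Polynomials}

\begin{proposition}\label{prop max}
Let $2\le p<\infty$ and $0<r<r_p$. Then $\|T_rg\|_p\le\|g\|_p$ for every polynomial $g$.
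\end{proposition}

\begin{proof}
Fix $N\ge0$, and let $V$ be the finite-dimensional space of polynomials of degree at most $N$. By compactness,
\[ M=\max\{\|T_rg\|_p^p:\ g\in V,\ \|g\|_p=1\} \]
is attained at some $f$, and $M\ge1$ because $T_r1=1$. We must show that $M\le1$.

Put $h=T_rf$. For each $g\in V$, the function
\[ D(\zeta)=M\int|f+\zeta g|^p\,d\gamma-\int|h+\zeta\,T_rg|^p\,d\gamma,\qquad\zeta\in\C, \]
is non-negative and vanishes at $0$. Since $|u|^p$ is $C^2$ and $f,g,h,T_rg$ are polynomials, $D$ is $C^2$ and may be differentiated twice under the integrals. At a minimum the gradient vanishes and the Laplacian is non-negative, so $\partial_\zeta D(0)=0$ and $\partial_\zeta\partial_{\bar\zeta}D(0)\ge0$. Now $\partial_u|u|^p=\frac p2|u|^{p-2}\bar u$ and $\partial_u\partial_{\bar u}|u|^p=\frac{p^2}4|u|^{p-2}$, so these two conditions read
\begin{align}
\int|h|^{p-2}\bar h\,T_rg\,d\gamma&=M\int|f|^{p-2}\bar f\,g\,d\gamma,\label{eq first}\\
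\int|h|^{p-2}|T_rg|^2\,d\gamma&\le M\int|f|^{p-2}|g|^2\,d\gamma.\label{eq second}
\end{align}

Take $g=L_jf$ in \eqref{eq first} and $g=r\,\partial_jf$ in \eqref{eq second}; both lie in $V$. By Lemma \ref{lem commute}, $T_rg$ is $L_jh$ in the first case and $\partial_jh$ in the second. Thus $E_j(h)=ME_j(f)$ and $I_j(h)\le r^2MI_j(f)$. As $h$ is holomorphic, Lemma \ref{lem energy} yields
\[ r_p^2\,M\,I_j(f)\le M\,E_j(f)=E_j(h)=I_j(h)\le r^2\,M\,I_j(f). \]
Since $r<r_p$, this forces $I_j(f)=0$. The non-zero polynomial $f$ vanishes only on a null set, so $\partial_jf=0$, and hence $\partial_jh=rT_r\partial_jf=0$.

This holds for every $j$, so the entire function $h$ is the constant $h(0)=\int f\,d\gamma$. Therefore $M=\left|\int f\,d\gamma\right|^p\le\|f\|_p^p=1$.
\end{proof}

\subsection{Passing from Polynomials to $L^p$}

\begin{proof}[Proof of Theorem \ref{thm T}]
Write $T=T_{r_p}$, and first let $g$ be a polynomial. If $p\ge2$, let $r\uparrow r_p$ in Proposition \ref{prop max}. Since $T_rg(z)=T_1g(rz)\to Tg(z)$, Fatou's lemma gives $\|Tg\|_p\le\|g\|_p$.

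If $1<p<2$, then $p'>2$ and $r_{p'}=r_p$. The kernel of $T$ is Hermitian and is bounded in modulus by $e^{(|z|^2+|w|^2)/2}$. So for every polynomial $u$, Fubini's theorem and the case just proved give
\[ \left|\int Tg\;\bar u\,d\gamma\right|=\left|\int g\;\overline{Tu}\,d\gamma\right|\le\|g\|_p\|Tu\|_{p'}\le\|g\|_p\|u\|_{p'}. \]
Polynomials are dense in $L^{p'}(\gamma)$, so again $\|Tg\|_p\le\|g\|_p$.

For general $g\in L^p(\gamma)$, choose polynomials $g_m\to g$ in $L^p(\gamma)$. Then $Tg_m\to Tg$ pointwise, and Fatou's lemma gives $\|Tg\|_p\le\liminf_m\|Tg_m\|_p\le\|g\|_p$.
\end{proof}

Together with Propositions \ref{prop rescale} and \ref{prop bounds}, this proves Theorem \ref{thm main} for all $n\ge1$, $\alpha>0$, and $1\le p<\infty$.

\begin{thebibliography}{99}

\bibitem{Beckner} W. Beckner, Inequalities in Fourier analysis, \emph{Ann. of Math.} 102 (1975), 159--182.

\bibitem{CH} R. G. Casten and C. J. Holland, Instability results for reaction diffusion equations with Neumann boundary conditions, \emph{J. Differential Equations} 27 (1978), 266--273.

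\bibitem{DZ} M. Dostani\'c and K. Zhu, Integral operators induced by the Fock kernel, \emph{Integral Equations Operator Theory} 60 (2008), 217--236.

\bibitem{FL} R. L. Frank and E. H. Lieb, A new, rearrangement-free proof of the sharp Hardy--Littlewood--Sobolev inequality, \emph{Oper. Theory Adv. Appl.} 219 (2012), 55--67.

\bibitem{GK} W. E. Gryc and T. Kemp, Duality in Segal--Bargmann spaces, \emph{J. Funct. Anal.} 261 (2011), 1591--1623; arXiv:1211.6061.

\bibitem{GK2} W. E. Gryc and T. Kemp, On sharp constants for dual Segal--Bargmann $L^p$ spaces, arXiv:1401.1866.

\bibitem{IK} P. Ivanisvili and P. Kalantzopoulos, Multiversion of the Hausdorff--Young inequality, arXiv:2506.08494.

\bibitem{IV} P. Ivanisvili and A. Volberg, From discrete flow of Beckner to continuous flow of Janson in complex hypercontractivity, arXiv:1709.08095.

\bibitem{Janson} S. Janson, On complex hypercontractivity, \emph{J. Funct. Anal.} 151 (1997), 270--280.

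\bibitem{JPR} S. Janson, J. Peetre, and R. Rochberg, Hankel forms and the Fock space, \emph{Rev. Mat. Iberoamericana} 3 (1987), 61--138.

\bibitem{Lieb} E. H. Lieb, Gaussian kernels have only Gaussian maximizers, \emph{Invent. Math.} 102 (1990), 179--208.

\bibitem{Rothaus} O. S. Rothaus, Diffusion on compact Riemannian manifolds and logarithmic Sobolev inequalities, \emph{J. Funct. Anal.} 42 (1981), 102--109.

\end{thebibliography}

\end{document}
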